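\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\jm}{\mathfrak{j}}
\newcommand{\cm}{\mathfrak{c}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{Main}{Main Result}

\begin{document}

\title{The Crack-Tip for the Blake-Zisserman problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study local minimizers in the plane of
$$
E(u,K_0,K_1)=\int |D^2u|^2dx+\alpha\HH(K_0)+\beta\HH(K_1),\qquad 0<\beta\le\alpha\le2\beta,
$$
where $u$ may jump across $K_0$ and have a crease along $K_1$. Carriero, Leaci and Tomarelli conjectured that a certain mixture of a jump mode and a crease mode is, up to symmetries, the one non-affine local minimizer. We disprove this, for all $\alpha$ and $\beta$, by moving the tip orthogonally to the crack.

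We then prove that a multiple of the pure jump mode is a local minimizer when $\alpha/\beta\le 3\pi/(2\pi+2)$. For $\alpha=\beta$ it is the only non-affine one whose singular set is a cone, and it describes every minimizer at the free end of a $C^1$ crack.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

The functional
\begin{equation}\label{full}
\mathcal{F}(u,K_0,K_1)=\int_{\Omega\setminus(K_0\cup K_1)}\left(|D^2u|^2+\mu|u-h|^q\right)dx+\alpha\HH(K_0)+\beta\HH(K_1)
\end{equation}
goes back to the work of Andrew Blake and Andrew Zisserman on visual reconstruction \cite{BZ}. It is the second order counterpart of the Mumford-Shah functional. An image $h$ on $\Omega\subset\R^2$ is approximated by a function $u$ that may jump across $K_0$ and whose gradient may jump across $K_1$. On small scales the term with $h$ is negligible, and one is left with the main part
\begin{equation}\label{main}
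E(u,K_0,K_1;O)=\int_{O\setminus(K_0\cup K_1)}|D^2u|^2dx+\alpha\HH(K_0\cap O)+\beta\HH(K_1\cap O).
\end{equation}
This may also be read as the energy of a thin plate that can break along $K_0$ and fold along $K_1$.

The existence theory and the Euler equations are due to Michele Carriero, Antonio Leaci and Franco Tomarelli (see \cite{CLT97}, \cite{CLT02}, \cite{CLT08}, \cite{CLT11} and the survey \cite{CLT15}). A basic question left open in these works is what a minimizer looks like at the end of a crack. They proposed an explicit answer and conjectured that it is the only non-affine local minimizer of $E$ in the plane. To our knowledge no non-affine function has been shown to be such a minimizer, for any $\alpha$ and $\beta$.

For the Mumford-Shah problem, John Andersson and Hayk Mikayelyan \cite{AM} found that displacing the tip orthogonally to the crack gives an additional Euler-Lagrange condition. It removes a term from the expansion at the tip that the other conditions allow. We use their idea to show that the conjecture is false. The orthogonal condition leaves two candidates, and we go on to prove that, when $\alpha=\beta$, exactly one of them is a minimizer.

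The rest of the introduction contains the definitions and the conjecture, the earlier work that we use, and the statements of our results.

\subsection{Problem Setting.}

We always assume that $0<\beta\le\alpha\le2\beta$, and we use the strong formulation of the problem, as in \cite{CLT11}.

\begin{definition}\label{defmin}
A triplet $(u,K_0,K_1)$ is admissible in the open set $\Omega$ if
\begin{enumerate}
\item $K_0$ and $K_1$ are disjoint Borel sets and the singular set $K=K_0\cup K_1$ is closed in $\Omega$,
\item $u\in C^2(\Omega\setminus K)$ and $u$ is approximately continuous at every point of $K_1$,
\item $E(u,K_0,K_1;O)<\infty$ for all open $O\Subset\Omega$.
\end{enumerate}
A competitor in $O$ is an admissible triplet that agrees with $(u,K_0,K_1)$ outside a compact subset of $O$. We call $(u,K_0,K_1)$ a local minimizer of $E$ in $\Omega$ if, for every $O\Subset\Omega$, no competitor in $O$ has less energy in $O$.
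\end{definition}

Nothing is assumed about the topology or the smoothness of the singular set of a competitor. Local minimizers of $\mathcal F$ are defined in the same way, and there we assume that $\mu\ge0$, $q\ge1$ and $h\in L^{2q}_{loc}(\Omega)$. If $\alpha=\beta$ the splitting of $K$ plays no role and we write $(u,K)$.

Let $\Gamma=(-\infty,0]\times\{0\}$ and let $(r,\theta)$, $|\theta|<\pi$, be polar coordinates in $\R^2\setminus\Gamma$. The problem is invariant under $u(x)\mapsto\rho^{-3/2}u(\rho x)$. The biharmonic functions of degree $3/2$ that satisfy the natural boundary conditions on both sides of $\Gamma$ are
$$
u_{A,B}=A\,\jm+B\,\cm,\qquad A,B\in\R,
$$
where
\begin{equation}\label{modes}
\jm=r^{3/2}\Big(\sin\frac\theta2-\frac53\sin\frac{3\theta}2\Big),\qquad
\cm=r^{3/2}\Big(\cos\frac\theta2-\frac73\cos\frac{3\theta}2\Big).
\end{equation}
The {\sl jump mode} $\jm$ is discontinuous across $\Gamma$. The {\sl crease mode} $\cm$ is continuous, but its gradient is not.

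\begin{con}[Carriero, Leaci and Tomarelli \cite{CLT08}, \cite{CLT11}, \cite{CLT15}]\label{conj}
The function
\begin{equation}\label{W}
W=\pm\sqrt{\frac{\alpha}{193\pi}}\left(\sqrt{21}\,\jm\pm\cm\right),
\end{equation}
with $K_0=\Gamma$ and $K_1=\emptyset$, is a local minimizer of $E$ in $\R^2$. Up to rigid motions and the addition of affine functions there is no other non-affine local minimizer.
\end{con}

\subsection{Background.}

The model for Conjecture \ref{conj} is the Mumford-Shah crack-tip, a multiple of
$$
P=r^{1/2}\sin(\theta/2).
$$
Its minimality was conjectured by De Giorgi and proved by Bonnet and David \cite{BD}. A second proof is given in \cite{DDF}, based on Deangelis' recent classification of the Mumford-Shah minimizers in the plane \cite{Dea}. We will use the result in the following form.

\begin{thm}[Bonnet and David]\label{BDthm}
Let $K\subset\R^2$ be closed and $w\in W^{1,2}_{loc}(\R^2\setminus K)$. If $K=\Gamma$ and $w=P$ outside a compact subset of $B_R$, then
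$$
\int_{B_R\setminus K}|\nabla w|^2+\frac\pi2\HH(K\cap B_R)\ge\int_{B_R\setminus\Gamma}|\nabla P|^2+\frac\pi2R .
$$
\end{thm}

The orthogonal variations of \cite{AM} were recast as domain variations by De Lellis, Focardi and Ghinassi \cite{DFG}, and we use them in that form. The boundary integral they produce is known in mechanics as the second component of the $J$-integral \cite{BR}. The two singular modes of a cracked plate go back to Williams \cite{Wi}.

Plane elasticity also has two modes. Labourie, Lemenant and Nahon \cite{LLN} have classified the possible blow-ups of Griffith minimizers with a connected crack, and they exclude the sliding mode by kinking the crack. Theorem \ref{crease} below has the same role, with a different proof. Their results do not apply to (\ref{main}).

\subsection{Main Results.}

\begin{Main}{\sc [See Theorem \ref{orth}.]}
Let $(A,B)\ne(0,0)$. If $u_{A,B}$, with singular set $\Gamma$, is a local minimizer of $E$ in some disc centered at the origin, then
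$$
AB=0 .
$$
Moreover $12\pi A^2=\alpha$ if $B=0$, and $12\pi B^2=\beta$ if $A=0$. In particular Conjecture \ref{conj} is false for all $\alpha$ and $\beta$.
\end{Main}

{\bf Remark:} {\sl Moving the tip along the crack gives $12\pi(A^2+B^2)=\alpha$ when $A\neq0$. The function $W$ fails this too, since its left side is $\frac{264}{193}\alpha$. As this disagrees with the normalization in (\ref{W}), we give the calculation in full. The constant $12\pi$ for the jump mode is obtained a second time, independently, in Section \ref{SecMin}. The orthogonal condition $AB=0$ shows that no other mixture of the two modes can take the place of $W$.}

\vspace{2mm}

The next result provides a minimizer.

\begin{Main}{\sc [See Theorem \ref{minimal}.]}
If
$$
1\le\frac\alpha\beta\le\frac{3\pi}{2\pi+2}\approx1.138,
$$
then
\begin{equation}\label{U}
U=\sqrt{\frac{\alpha}{12\pi}}\;r^{3/2}\Big(\sin\frac\theta2-\frac53\sin\frac{3\theta}2\Big),
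\end{equation}
with $K_0=\Gamma$ and $K_1=\emptyset$, is a local minimizer of $E$ in $\R^2$.
\end{Main}

\begin{Main}{\sc [See Theorems \ref{cones} and \ref{tips}.]}
Let $\alpha=\beta$. Up to rigid motions and the addition of affine functions, $\pm U$ are the only non-affine local minimizers of $E$ in $\R^2$ whose singular set is a cone.

If the singular set of a local minimizer of $\mathcal F$ is, near some point, a $C^1$ arc ending at that point, then the blow-up there is unique and is a rotation of $U$ or $-U$. In particular a $C^1$ crease has no free end.
\end{Main}

We do not decide which of the two pure modes, if any, is minimizing when $\alpha/\beta>3\pi/(2\pi+2)$. Nor do we exclude minimizers in $\R^2$ whose singular set is not a cone.

The main difficulty lies in Main Result 2, since a competitor may have an arbitrary singular set. One would like to apply Theorem \ref{BDthm} to $\partial_1U$, but this function is not harmonic. We split the Hessian, in Fourier variables, into parts with orthogonal contributions to the energy. Theorem \ref{BDthm} controls one part and uses up two thirds of the surface energy. The rest is an average over directions of one-dimensional energies of Radon transforms. For each direction we prove a sharp inequality in terms of the projection of the singular set, and the average of these inequalities uses up exactly the remaining third. Across a crease the gradient can only jump in the normal direction. This improves the one-dimensional inequalities and allows $\beta<\alpha$.

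\subsection{Notation and Conventions.}

We identify $x=(x_1,x_2)$ with $z=x_1+ix_2=re^{i\theta}$. The standard frame is $(e_1,e_2)$, the polar frame is $(e_r,e_\theta)$, and $B_R=B_R(0)$. We write $t_\pm=\max(\pm t,0)$ and $\sym X=\frac12(X+X^T)$. The symbols $\nabla u$ and $D^2u$ denote classical derivatives off the singular set. That set has zero area and is left out of domains of integration. When the sets are clear we write $E(u;O)$.

The formulas (\ref{modes}) make sense for all real $\theta$ and change sign when $\theta$ increases by $2\pi$. So $|D^2u_{A,B}|^2$ is a single-valued smooth function in $\R^2\setminus\{0\}$, and its integral does not depend on the position of the branch cut. The same symmetry of $|\nabla P|^2$ is central in \cite{AM}.

\section{Preliminary Calculations.}

A biharmonic function in a simply connected domain has the form $u=\re(\bar zf_1+f_2)$ with $f_1,f_2$ holomorphic. Put
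$$
\Phi=f_1',\qquad\Psi=f_2'',\qquad\Lambda=\bar z\Phi'+\Psi .
$$
Then $u_{11}=\re(2\Phi+\Lambda)$, $u_{22}=\re(2\Phi-\Lambda)$ and $u_{12}=-\im\Lambda$. So $D^2u$ acts on a vector $\zeta\in\mathbb C$ by the first formula below, and we define a matrix field $N$ by the second:
\begin{equation}\label{DN}
D^2u\,\zeta=(\Phi+\bar\Phi)\zeta+\bar\Lambda\bar\zeta,\qquad
N\zeta=(3\Phi-\bar\Phi)\zeta+\bar\Lambda\bar\zeta .
\end{equation}
The rows of $N$ are $(u_{11},\,u_{12}-4\im\Phi)$ and $(u_{12}+4\im\Phi,\,u_{22})$. Since $\Delta u=4\re\Phi$, they are divergence free by the Cauchy-Riemann equations. Also $\sym N=D^2u$. Hence, for smooth $\psi$,
\begin{equation}\label{div}
D^2u:D^2\psi=\operatorname{div}(N^T\nabla\psi).
\end{equation}

For $u_{A,B}$ we have, with $c=B+iA$, $f_1=cz^{1/2}$ and $f_2=-\frac13(c+6\bar c)z^{3/2}$. Thus
\begin{equation}\label{pot}
\Phi=\frac c2z^{-1/2},\qquad\Psi=-\frac{c+6\bar c}4z^{-1/2},\qquad
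\Lambda=-\frac{ce^{-2i\theta}+c+6\bar c}4z^{-1/2}.
\end{equation}
With $s_k=\sin(k\theta/2)$ and $c_k=\cos(k\theta/2)$ this gives
\begin{equation}\label{hessj}
D^2\jm=\frac1{4\sqrt r}\begin{pmatrix}9s_1-s_5&c_5-5c_1\\c_5-5c_1&s_5-s_1\end{pmatrix}.
\end{equation}
On the two sides $\theta=\pm\pi$ of $\Gamma$ we have
\begin{equation}\label{traces}
\jm=\pm\frac83r^{3/2},\quad\nabla\jm=\mp4\sqrt r\,e_1,\quad\cm=0,\quad
D^2\cm=\mp\frac2{\sqrt r}\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}

\begin{lem}\label{green}
Let $u=u_{A,B}$. If $\psi$ is smooth in $\{r>0,\ |\theta|\le\pi\}$ and vanishes for large $r$, then for all $\rho>0$
$$
\int_{\{r>\rho\}}D^2u:D^2\psi=-\int_{\partial B_\rho}\nabla\psi\cdot Ne_r .
$$
\end{lem}
\textsl{Proof:} By (\ref{div}) it suffices to show that $Ne_2=i(3\Phi-\bar\Phi-\bar\Lambda)$ vanishes for $\theta=\pm\pi$. There $z^{-1/2}$ is imaginary, so by (\ref{pot}) both $3\Phi-\bar\Phi$ and $\bar\Lambda$ equal $\frac12(3c+\bar c)z^{-1/2}$. \qed

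\vspace{2mm}

A local minimizer of $\mathcal F$ may be compared with the function that vanishes in $B_\rho\Subset\Omega$ and jumps across $\partial B_\rho$. This gives the usual bound
\begin{equation}\label{growth}
E(u;B_\rho)\le2\pi\alpha\rho+\mu\int_{B_\rho}|h|^q .
\end{equation}

The next two lemmas are elementary for piecewise smooth functions, but we need them for all admissible triplets $(v,K_0,K_1)$ in $\R^2$. Call a line {\sl good} if it meets $K$ in a locally finite set, $|D^2v|^2$ is locally integrable on it, and the restriction of $v$ to the line is continuous at the points of $K_1$. At a point $x$ of a good line with direction $e$, the one-sided limits
$$
\nabla v^\pm(x)=\lim_{s\downarrow0}\nabla v(x\pm se)
$$
exist.

\begin{lem}\label{good}
In each direction almost every line is good.
\end{lem}
\textsl{Proof:} The integral, over a family of parallel lines, of the number of intersections with $K\cap B_R$ is at most $\HH(K\cap B_R)$. This and Fubini's theorem give the first two properties.

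Let $v_n=\max(-n,\min(v,n))$. On a segment $I$ that avoids $K$, either $v$ is monotone, or its derivative along $I$ has a zero and is bounded by $\int_I|D^2v|$. So on a segment $\sigma$ that meets $K$ in $k$ points, the essential variation of $v_n$ is at most $2n(2k+1)+|\sigma|\int_\sigma|D^2v|$. Integration over horizontal and vertical segments shows that $v_n\in BV_{loc}(\R^2)$.

By \cite[Theorem 3.108]{AFP}, on almost every line in a given direction the precise representative of a $BV$ function is continuous at all points outside the jump set. Every point of $K_1$ is a Lebesgue point of every $v_n$, so the third property follows. \qed

\vspace{2mm}

Write $K$ as the union of a countably rectifiable Borel set $K^r$ and a purely unrectifiable set. Let $\tau$ and $\mathbf n$ be the approximate unit tangent and normal of $K^r$.

\begin{lem}\label{hadamard}
Fix a direction $e$. On almost every line with direction $e$, the vector $\nabla v^+-\nabla v^-$ is parallel to $\mathbf n$ at all points of $K_1\cap K^r$.
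\end{lem}
\textsl{Proof:} By the area formula, almost every such line avoids the points of $K^r$ where $\tau\parallel e$. Choose a direction $e'$ not parallel to $e$. As two choices of $e'$ cover all cases, it suffices to prove the statement at $\HH$-almost every point of $K_1\cap K^r$ where $\tau$ is parallel to neither $e$ nor $e'$.

By Lemma \ref{good} and the area formula, almost every such point lies on good lines in both directions. By Lusin's theorem these points are covered, up to a null set, by countably many compact subsets $G$ with the following properties. The set $G$ lies on a $C^1$ arc with tangent $\tau$. The limits $\nabla v^\pm$ in the direction $e$ are continuous on $G$. There is $\delta>0$ such that, for $x\in G$, the segments $x+[-\delta,\delta]e$ and $x+[-\delta,\delta]e'$ meet $K$ only at $x$, and the integral of $|D^2v|^2$ over them is at most $1/\delta$.

All but countably many $x\in G$ are limits of other points $x'\in G$. Write $x'-x=se+s'e'$. For $x'$ near $x$ we have $s,s'\neq0$, and along a subsequence $s$ has a fixed sign, say $s>0$. The polygonal path from $x$ to $x'$ through $x+se$ meets $K$ only at its ends. The function $v$ is continuous on it, and the oscillation of $\nabla v$ along it is $O(|x'-x|^{1/2})$. Hence
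$$
v(x')-v(x)=\nabla v^+(x)\cdot(x'-x)+o(|x'-x|).
$$
The path through $x'-se$ gives the same formula with $\nabla v^-(x')$ in place of $\nabla v^+(x)$. Subtract, divide by $|x'-x|$ and let $x'\to x$. The result is $(\nabla v^+(x)-\nabla v^-(x))\cdot\tau(x)=0$. \qed

\section{Moving the Tip in the Orthogonal Direction.}

\begin{thm}\label{orth}
Let $(A,B)\ne(0,0)$ and $K_0\cup K_1=\Gamma$. Assume that $(u_{A,B},K_0,K_1)$ is a local minimizer of $E$ in a disc centered at the origin. Then either $B=0$ and $12\pi A^2=\alpha$, or $A=0$ and $12\pi B^2=\beta$.
\end{thm}
\textsl{Proof:} Write $u=u_{A,B}$. If $A\ne0$, then $K_0\supset\Gamma\setminus\{0\}$ by (\ref{traces}), and we put $\sigma=\alpha$. If $A=0$, then $u$ is continuous, so by minimality we may assume that $K_1=\Gamma$, and we put $\sigma=\beta$. By homogeneity we may assume that the disc is $B_4$.

Let $\chi\in C_c^\infty(B_3)$ equal $1$ in $B_2$. For $a\in\R^2$ and small $\epsilon$ let
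$$
T_\epsilon(x)=x-\epsilon\chi(x)a,\qquad v_\epsilon=u\circ T_\epsilon .
$$
Then $(v_\epsilon,T_\epsilon^{-1}K_0,T_\epsilon^{-1}K_1)$ is a competitor with its tip at $\epsilon a$.

\vspace{2mm}

{\bf Claim 1:} {\sl We have $\frac d{d\epsilon}E(v_\epsilon;B_3)\big|_{\epsilon=0}=\sigma a_1-J\cdot a$, where}
$$
J=\int_{\partial B_1}\left(|D^2u|^2e_r-2D^2u\,Ne_r\right).
$$

{\sl Proof of Claim 1:} The derivative of the length is $\int_\Gamma\partial_1(\chi a_1)=a_1$. The bulk energy in $B_1$ is $\int_{B_1(-\epsilon a)}|D^2u|^2$, which has derivative $-\int_{\partial B_1}|D^2u|^2a\cdot e_r$.

Outside $B_1$ the function $|D^2v_\epsilon(x)|^2$ is single-valued and smooth in $(x,\epsilon)$, because the two branches of $u$ differ only in sign. So the motion of the cut contributes nothing. By Lemma \ref{green} the derivative of the bulk energy outside $B_1$ is
$$
-2\int_{\{r>1\}}D^2u:D^2(\chi\,a\cdot\nabla u)=2\int_{\partial B_1}(D^2u\,a)\cdot Ne_r .
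$$
Adding the three terms proves the claim.

\vspace{2mm}

{\bf Claim 2:} $J=\left(12\pi(A^2+B^2),\,-8\pi AB\right)$.

\vspace{1mm}

{\sl Proof of Claim 2:} By (\ref{DN}), $|D^2u|^2=2(\Phi+\bar\Phi)^2+2|\Lambda|^2$ and
$$
D^2u\,N\zeta=\left((\Phi+\bar\Phi)(3\Phi-\bar\Phi)+|\Lambda|^2\right)\zeta+4\overline{\Phi\Lambda\zeta}.
$$
For $\zeta=z=e^{i\theta}$ we get, using (\ref{pot}),
\begin{align*}
|D^2u|^2\zeta-2D^2u\,N\zeta&=-4(\Phi^2-\bar\Phi^2)\zeta-8\overline{\Phi\Lambda\zeta}\\
&=6|c|^2+\bar c^2-c^2+2\bar c^2e^{2i\theta}.
\end{align*}
Since $\bar c^2-c^2=-4iAB$, integration in $\theta$ proves the claim.

\vspace{2mm}

The first variation is therefore
$$
\left(\sigma-12\pi(A^2+B^2)\right)a_1+8\pi AB\,a_2,
$$
and it must vanish for all $a$. The orthogonal direction $a=e_2$ gives $AB=0$, and $a=e_1$ gives the amplitude. \qed

\vspace{2mm}

{\bf Remark:} {\sl The competitors are smooth off a single smooth arc. So the theorem, and the failure of Conjecture \ref{conj}, hold equally in the weak formulation of the problem.}

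\section{Getting Rid of the Crease Mode.}

Both pure modes pass the test of the previous section. To separate them we bend the crack and expand to second order. As in Simons' argument for minimal cones \cite{Si}, we use a perturbation that contributes equally on a long range of scales.

\begin{thm}\label{crease}
There is $\delta_0>0$ such that, if $\alpha/\beta<1+\delta_0$ and $B\ne0$, then $B\cm$ with singular set $\Gamma$ is not a local minimizer of $E$ in any disc centered at the origin.
\end{thm}
\textsl{Proof:} By Theorem \ref{orth} we may assume that $12\pi B^2=\beta$. Dividing the energy by $B^2$, we may take $B=1$ and $\beta=12\pi$. By homogeneity it suffices to find a better competitor in some disc. Assume first that $\alpha=\beta$.

Fix $\eta\in C_c^\infty(\R)$ with $\int(\eta')^2=1$. For a large integer $n$ put
$$
\chi(r)=\eta'\Big(\frac{\ln r}n\Big),\qquad\kappa(r)=r^{-1/2}\chi(r),\qquad
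\psi=-n\,\eta\Big(\frac{\ln r}n\Big)x_2-\frac12\chi(r)\,x_1\theta .
$$
These functions vanish unless $|\ln r|\le Cn$, and $\int_0^\infty\chi^2\,dr/r=n$. The competitor has the crack $\theta=\pi+\epsilon\kappa(r)$ and is given by
$$
v_\epsilon=\cm+\epsilon\psi\qquad\textrm{for }-\pi+\epsilon\kappa(r)<\theta<\pi+\epsilon\kappa(r).
$$

We expand its energy in $\epsilon$ with $n$ fixed. The integral of $|D^2\cm|^2$ does not depend on the cut. The integral of $D^2\cm:D^2\psi$ over $|\theta|<\pi$ is zero by Lemma \ref{green}. The length element is $(1+\epsilon^2r^2\kappa'^2)^{1/2}dr$. So the energy changes by $\epsilon^2(I_1+I_2+I_3)+O(\epsilon^3)$, where
$$
I_1=\int_{\{|\theta|<\pi\}}|D^2\psi|^2,\qquad
I_2=2\int_0^\infty\kappa\,\big[D^2\cm:D^2\psi\big]_{\theta=-\pi}^{\theta=\pi}\,r\,dr,
$$
$$
I_3=6\pi\int_0^\infty r^2\kappa'^2\,dr .
$$

Since $D^2x_2=0$, the large factor $n\eta$ enters $D^2\psi$ only through its derivatives. In the frame $(e_r,e_\theta)$,
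$$
D^2\psi=-\chi\,D^2\Big(x_2\ln r+\frac12x_1\theta\Big)+O\Big(\frac1{nr}\Big)
=-\frac\chi r\begin{pmatrix}\sin\theta&\cos\theta\\\cos\theta&0\end{pmatrix}+O\Big(\frac1{nr}\Big).
$$
Hence $I_1=3\pi n+O(1)$. For $\theta=\pm\pi$ the polar frame is $(-e_1,-e_2)$, and (\ref{traces}) gives
$$
D^2\cm:D^2\psi=\big(\mp4\chi+O(1/n)\big)r^{-3/2}.
$$
Hence $I_2=-16n+O(1)$. Finally $r\kappa'=(-\chi/2+O(1/n))r^{-1/2}$, so $I_3=\frac{3\pi}2n+O(1)$. Altogether
$$
I_1+I_2+I_3=\Big(\frac{9\pi}2-16\Big)n+O(1),
$$
which is negative for large $n$. We fix such an $n$, and then an $\epsilon$ for which the energy decreases strictly.

If $\alpha>\beta$, the same competitor costs an additional $\alpha-\beta$ times a fixed length. It is still better when $\alpha-\beta$ is small. \qed

\section{Minimality of the Jump Mode.}\label{SecMin}

We begin with the one-dimensional inequality. For $f\in H^{1/2}(\R)$ with compact support, and $m>0$, put
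$$
[f]^2=\frac1{2\pi}\int_\R|\rho||\hat f(\rho)|^2d\rho,\qquad
Q_m(f)=[f]^2-m\int_0^\infty\frac{f(t)}{\sqrt t}\,dt .
$$
Here $\hat f(\rho)=\int fe^{-it\rho}dt$, and we use the same normalization in $\R^2$. If $S\subset\R$ is measurable and differs from $(-\infty,0]$ by a bounded set, its excess length is
$$
\LL(S)=\int_\R\left(1_S-1_{(-\infty,0]}\right).
$$

The next lemma expresses the minimality of $P$ in the thin one-phase problem of \cite{CRS}. We prove it with a calibration (compare \cite{ABD}) built from the horizontal translates of $P$.

\begin{lem}\label{oned}
If $m\sqrt{t_-}+f(t)\le0$ for almost every $t\notin S$, then
$$
Q_m(f)\ge-\frac{\pi m^2}4\LL(S).
$$
\end{lem}
\textsl{Proof:} We may take $m=1$. We work in the half-plane $\{(t,y);\ y>0\}$, where $P(t,0)=\sqrt{t_-}$. Let $\omega\in W^{1,2}$ be an extension of $f$ with bounded support. The infimum of $\int|\nabla\omega|^2$ over such extensions is $[f]^2$, as one sees by cutting off the harmonic extension. Green's formula gives $2\int\nabla P\cdot\nabla\omega=-\int_0^\infty ft^{-1/2}dt$. Taking the positive part does not increase the Dirichlet integral. So it suffices to prove that
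\begin{equation}\label{cal}
\int_{\{y>0\}}\left(|\nabla w|^2-|\nabla P|^2\right)\ge-\frac\pi4\LL(S),\qquad w=(P+\omega)_+ .
\end{equation}

Define
$$
Y(y,p)=\Big(-\frac14\ln(y^2+4p^4),\ \frac12\arctan\frac{2p^2}y\Big).
$$
Then $\partial_pY=(-4p^3,2py)/(y^2+4p^4)$ and $\partial_yY_2=-\frac14|\partial_pY|^2$. Therefore
$$
|\nabla w|^2-\operatorname{div}\big(Y(y,w)\big)=\Big|\nabla w-\frac12\partial_pY(y,w)\Big|^2\ge0 .
$$
With $P$ in place of $w$ the right side is zero, because $y^2+4P^4=4r^2s_1^2$ and $\nabla P=(-s_1,c_1)/(2\sqrt r)$. Since $w=P$ outside a bounded set, we get for $\delta>0$
$$
\int_{\{y>\delta\}}\left(|\nabla w|^2-|\nabla P|^2\right)\ge-\int_\R\big(Y_2(\delta,w(t,\delta))-Y_2(\delta,P(t,\delta))\big)dt .
$$

Now let $\delta\to0$. We have $0\le Y_2\le\pi/4$, and $Y_2(\delta,P)=\theta/4\to\frac\pi41_{\{t<0\}}$ for $t\neq0$. For almost every $t\notin S$ we have $w(t,0)=0$, so
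$$
\frac{w(t,\delta)^2}\delta\le\int_0^\delta|\partial_yw(t,y)|^2dy\to0
$$
and $Y_2(\delta,w(t,\delta))\to0$. Fatou's lemma on a bounded interval gives (\ref{cal}). \qed

\vspace{2mm}

The following consequence will be used for creases.

\begin{cor}\label{half}
Let $f,g\in H^{1/2}(\R)$ have compact support and put $F=m\sqrt{t_-}+f$. Assume that $F=g=0$ almost everywhere outside $S$, and that $|F|\le|g|$ almost everywhere on a bounded measurable set $T\subset S$. Then
$$
Q_m(f)+[g]^2\ge-\frac{\pi m^2}4\Big(\LL(S)-\frac12|T|\Big).
$$
\end{cor}
\textsl{Proof:} Lemma \ref{oned} applies to $f+|g|$ with the set $S$, and to $f-|g|$ with the set $S\setminus T$. Take the average of the two inequalities. The left side is $Q_m(f)+[\,|g|\,]^2$, and $[\,|g|\,]\le[g]$. \qed

\vspace{2mm}

Next we write $D^2\jm$ in terms of $\nabla P$ and plane waves. For $|\phi|<\pi/2$ put
$$
\nu=(\cos\phi,\sin\phi),\qquad e=(-\sin\phi,\cos\phi).
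$$
All integrals in $\phi$ are over $(-\pi/2,\pi/2)$, and $t_+^{-1/2}$ means $0$ for $t\le0$.

\begin{lem}\label{waves}
For $x_2\ne0$,
$$
D^2\jm(x)=-4\sym(e_1\otimes\nabla P)-\frac2\pi\int\sqrt{\cos\phi}\;(x\cdot\nu)_+^{-1/2}\sym(\nu\otimes e)\,d\phi .
$$
\end{lem}
\textsl{Proof:} By (\ref{hessj}),
$$
D^2\jm+4\sym(e_1\otimes\nabla P)=\frac1{4\sqrt r}\begin{pmatrix}s_1-s_5&c_5-c_1\\c_5-c_1&s_5-s_1\end{pmatrix},
$$
while
$$
\sym(\nu\otimes e)=\frac12\begin{pmatrix}-\sin2\phi&\cos2\phi\\\cos2\phi&\sin2\phi\end{pmatrix}.
$$
So we have to show that
\begin{equation}\label{integral}
\int e^{2i\phi}\sqrt{\cos\phi}\;(x\cdot\nu)_+^{-1/2}d\phi=-\frac\pi{4\sqrt r}\left(e^{5i\theta/2}-e^{i\theta/2}\right).
\end{equation}
Both sides are conjugated when $x_2$ changes sign, so let $x_2>0$. Substitute $t=x_1+x_2\tan\phi$. Then $e^{2i\phi}d\phi=-x_2(t-\bar z)^{-2}dt$, and the left side becomes
$$
-x_2\int_0^\infty\frac{dt}{\sqrt t\,(t-\bar z)^2}=-\frac\pi2x_2(-\bar z)^{-3/2}=-\frac{\pi i}{2\sqrt r}\sin\theta\;e^{3i\theta/2},
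$$
since $-\bar z=re^{i(\pi-\theta)}$. This is the right side of (\ref{integral}). \qed

\begin{thm}\label{minimal}
Every competitor $(v,K_0,K_1)$ for $(U,\Gamma,\emptyset)$ in $B_R$ satisfies
$$
E(v,K_0,K_1;B_R)-E(U,\Gamma,\emptyset;B_R)\ge\Big(\beta-\frac{2\pi+2}{3\pi}\alpha\Big)\HH(K_1).
$$
In particular $U$ is a local minimizer of $E$ in $\R^2$ if $\alpha/\beta\le3\pi/(2\pi+2)$.
\end{thm}
\textsl{Proof:} Multiplying the energy by a constant, we may assume that $\alpha=12\pi$ and $U=\jm$. Let $L_i=\HH(K_i\cap B_R)$, and let
$$
M=D^2v-D^2\jm,\qquad M_1=Me_1 .
$$
Then $M$ is a symmetric matrix field in $L^2(\R^2)$ with compact support. We must prove that
\begin{equation}\label{goal}
\int|M|^2+2\int D^2\jm:M\ge12\pi R-12\pi L_0-(8\pi+8)L_1 .
\end{equation}

Let $\ell(\phi,t)$ be the line $\{x\cdot\nu=t\}$, which has direction $e$. Define
$$
f_\phi(t)=\int_{\ell(\phi,t)}\nu\cdot Me,\qquad g_\phi(t)=\int_{\ell(\phi,t)}e_2\cdot Me,\qquad m(\phi)=8\sqrt{\cos\phi}.
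$$
The functions $f_\phi$ and $g_\phi$ are in $L^2(\R)$ and have compact support. Let $\Pi$ be the orthogonal projection of $L^2(\R^2;\R^2)$ onto the divergence free fields.

\vspace{2mm}

{\bf Claim 1:} {\sl For almost every $\phi$ we have $f_\phi,g_\phi\in H^{1/2}(\R)$. The left side of (\ref{goal}) is at least $X_1+X_2$, where}
$$
X_1=\|\Pi M_1\|_{L^2}^2-8\int\nabla P\cdot M_1,\qquad
X_2=\frac1{2\pi}\int\left(Q_{m(\phi)}(f_\phi)+[g_\phi]^2\right)d\phi .
$$

{\sl Proof of Claim 1:} Write the frequency as $\xi=\rho\nu$ with $\rho\in\R$, so that $d\xi=|\rho|\,d\rho\,d\phi$. Since $\hat M$ is symmetric, $|\hat M\nu|\ge|e\cdot\hat M\nu|=|\nu\cdot\hat Me|$. Hence
$$
|\hat M|^2=|\hat Me|^2+|\hat M\nu|^2\ge|e_1\cdot\hat Me|^2+|e_2\cdot\hat Me|^2+|\nu\cdot\hat Me|^2 .
$$
The three terms on the right are $|\widehat{\Pi M_1}(\xi)|^2$, $|\hat g_\phi(\rho)|^2$ and $|\hat f_\phi(\rho)|^2$. By Plancherel's theorem,
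$$
\int|M|^2\ge\|\Pi M_1\|_{L^2}^2+\frac1{2\pi}\int\left([f_\phi]^2+[g_\phi]^2\right)d\phi .
$$
By Lemma \ref{waves},
$$
2\int D^2\jm:M=-8\int\nabla P\cdot M_1-\frac1{2\pi}\int m(\phi)\int_0^\infty\frac{f_\phi(t)}{\sqrt t}\,dt\,d\phi .
$$
Fubini's theorem applies because $\int(x\cdot\nu)_+^{-1/2}d\phi\le Cr^{-1/2}\in L^2(B_R)$. Adding the last two displays proves the claim.

\vspace{2mm}

{\bf Claim 2:} $X_1\ge8\pi R-8\pi(L_0+L_1)$.

\vspace{1mm}

{\sl Proof of Claim 2:} By (\ref{traces}) the function $\partial_1\jm+4P$ vanishes on both sides of $\Gamma$, so it belongs to $W^{1,2}_{loc}(\R^2)$. For $\psi\in C_c^\infty(\R^2)$ let
$$
w=\partial_1v-(\partial_1\jm+4P)-\psi\in W^{1,2}_{loc}(\R^2\setminus K).
$$
Then $w=-4P$ outside a compact set and $\nabla w=-4\nabla P+M_1-\nabla\psi$. Also $\int\nabla P\cdot\nabla\psi=0$, as $P$ is harmonic with zero normal derivative on $\Gamma$. Theorem \ref{BDthm}, applied to $-w/4$ in a large disc, gives
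$$
\int|M_1-\nabla\psi|^2-8\int\nabla P\cdot M_1+8\pi(L_0+L_1-R)\ge0 .
$$
The infimum of the first term over $\psi$ is $\|\Pi M_1\|_{L^2}^2$, and the claim follows.

\vspace{2mm}

Let $G_\phi=\{x\in K_1\cap K^r;\ |\mathbf n\cdot\nu|\le|\mathbf n\cdot e_2|\}$.

\vspace{2mm}

{\bf Claim 3:} {\sl For almost every $\phi$,}
$$
\frac1{2\pi}\left(Q_{m(\phi)}(f_\phi)+[g_\phi]^2\right)\ge8R\cos^2\phi-8\cos\phi\int_{K^r\cap B_R}\Big(1-\frac121_{G_\phi}\Big)|\tau\cdot\nu|\,d\HH .
$$

{\sl Proof of Claim 3:} By Besicovitch's projection theorem \cite[Theorem 18.1]{Ma}, almost every projection of the purely unrectifiable part of $K$ has measure zero. Fix $\phi$ for which this holds and $f_\phi,g_\phi\in H^{1/2}$. For almost every $t$ the line $\ell=\ell(\phi,t)$ is then good, avoids the origin, meets $K$ only in $K^r$, and satisfies the conclusion of Lemma \ref{hadamard}.

Put $b=\nabla v^+-\nabla v^-$ at the points of $\ell\cap K$. The line crosses the $x_1$-axis upwards at $x_1=t/\cos\phi$. By (\ref{traces}) the jump of $\nabla\jm$ there is $-8\sqrt{t_-/\cos\phi}\;e_1$. Since $\nabla v-\nabla\jm$ vanishes at both ends of $\ell$,
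$$
\int_\ell Me=-\sum_{\ell\cap K}b-8\sqrt{t_-/\cos\phi}\;e_1 .
$$
Taking scalar products with $\nu$ and $e_2$ we find
\begin{equation}\label{sums}
F(t):=m(\phi)\sqrt{t_-}+f_\phi(t)=-\sum_{\ell\cap K}b\cdot\nu,\qquad g_\phi(t)=-\sum_{\ell\cap K}b\cdot e_2 .
\end{equation}

Let $S=\{x\cdot\nu;\ x\in K\}$. Let $T$ be the set of $t>-R\cos\phi$ such that $\ell\cap K$ is a single point and this point lies in $G_\phi$. By (\ref{sums}), $F=g_\phi=0$ almost everywhere outside $S$. For almost every $t\in T$ the vector $b$ is parallel to $\mathbf n$, so $|F|\le|g_\phi|$. Corollary \ref{half} gives
\begin{equation}\label{perdir}
\frac1{2\pi}\left(Q_{m(\phi)}(f_\phi)+[g_\phi]^2\right)\ge-8\cos\phi\,\Big(\LL(S)-\frac12|T|\Big).
\end{equation}

The set $K\setminus B_R=\Gamma\setminus B_R$ projects onto $(-\infty,-R\cos\phi]$. For almost every $t>-R\cos\phi$,
$$
1_S(t)-\frac121_T(t)\le\sum_{x\in\ell\cap K^r\cap B_R}\Big(1-\frac121_{G_\phi}(x)\Big).
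$$
Indeed, equality holds if the sum has at most one term, and otherwise the sum is at least $1$. Integrating in $t$ and using the area formula we get
$$
\LL(S)-\frac12|T|\le\int_{K^r\cap B_R}\Big(1-\frac121_{G_\phi}\Big)|\tau\cdot\nu|\,d\HH-R\cos\phi .
$$
Together with (\ref{perdir}) this proves the claim.

\vspace{2mm}

{\bf Claim 4:} $X_2\ge4\pi R-4\pi L_0-8L_1$.

\vspace{1mm}

{\sl Proof of Claim 4:} Integrating Claim 3 gives $X_2\ge4\pi R-\int_{K^r\cap B_R}\gamma\,d\HH$, where
$$
\gamma(x)=8\int\cos\phi\,|\tau(x)\cdot\nu|\Big(1-\frac121_{G_\phi}(x)\Big)d\phi .
$$
By the Cauchy-Schwarz inequality $\gamma\le4\pi$. It remains to show that $\gamma\le8$ on $K_1$.

By symmetry we may take $\tau=(\cos\vartheta,\sin\vartheta)$ with $0\le\vartheta\le\pi/2$. Then $x\in G_\phi$ means $|\sin(\phi-\vartheta)|\le\cos\vartheta$, that is, $\phi\ge2\vartheta-\pi/2$. We have
\begin{align*}
\int_{-\pi/2}^{\pi/2}\cos\phi\,|\cos(\phi-\vartheta)|\,d\phi&=\Big(\frac\pi2-\vartheta\Big)\cos\vartheta+\sin\vartheta,\\
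\int_{2\vartheta-\pi/2}^{\pi/2}\cos\phi\,|\cos(\phi-\vartheta)|\,d\phi&=\Big(\frac\pi2-\vartheta\Big)\cos\vartheta+\sin\vartheta\cos^2\vartheta .
\end{align*}
Therefore
$$
\gamma=4\Big(\Big(\frac\pi2-\vartheta\Big)\cos\vartheta+\sin\vartheta+\sin^3\vartheta\Big),\qquad
\frac{d\gamma}{d\vartheta}=4\sin\vartheta\,\Big(\frac32\sin2\vartheta+\vartheta-\frac\pi2\Big).
$$
The last factor is concave on $[0,\pi/2]$ and vanishes at $\pi/2$, so once it is non-negative it stays non-negative. Thus $\gamma$ is largest at an endpoint. Its values there are $2\pi$ and $8$, which proves the claim.

\vspace{2mm}

Claims 1, 2 and 4 add up to (\ref{goal}). \qed

\section{Uniqueness and Blow-ups at the Crack-Tip.}

In this section $\alpha=\beta$.

\begin{thm}\label{cones}
Let $(u,K)$ be a local minimizer of $E$ in $\R^2$ such that $K$ is invariant under dilations about the origin. Then either $u$ is affine and $K\subset\{0\}$, or, after a rotation, $K=\Gamma$ and $u$ differs from $U$ or $-U$ by an affine function.

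The same holds if $u$ is locally bounded and is only assumed to be minimal among locally bounded competitors.
\end{thm}
\textsl{Proof:} The set $K\setminus\{0\}$ consists of a finite number $k$ of half-lines, and by (\ref{growth}) we have $\int_{B_R}|D^2u|^2\le2\pi\alpha R$ for all $R$.

If $k=0$, then $u\in W^{2,2}_{loc}(\R^2)$ and $u$ is biharmonic. Interior estimates give $|D^2u|\le CR^{-1/2}$ in $B_R$ for all $R$, so $u$ is affine.

Let $k\ge1$. In each sector of $\R^2\setminus K$ we may add to $u$ a function that is smooth up to the sides, without changing $K$. So Proposition \ref{liouville} of the appendix applies in each sector.

Suppose that $u$ is affine in every sector. Let $\chi\in C_c^\infty(B_2)$ equal $1$ in $B_1$, and consider the competitor $(1-\chi(x/R))u$ with singular set $K\setminus B_R$. For $R\ge1$ its Hessian is bounded by $C/R$ and supported in $B_{2R}$. So its bulk energy stays bounded while it saves the length $kR$. For large $R$ this contradicts minimality.

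By Proposition \ref{liouville} it follows that $k=1$ and that, after a rotation, $u$ is an affine function plus $u_{A,B}$ with $(A,B)\ne(0,0)$. Theorems \ref{orth} and \ref{crease} give $B=0$ and $12\pi A^2=\alpha$.

All competitors used here, and in the proofs of those two theorems, are locally bounded if $u$ is. \qed

\begin{thm}\label{tips}
Let $(u,K)$ be a local minimizer of $\mathcal F$ in a neighborhood of the origin. Assume that $K$ meets $\partial B_\rho$ for all small $\rho$, and that $x/|x|\to-e_1$ as $x\to0$ in $K$. Then there are an affine function $l$ and a choice of sign such that
$$
u_\rho(x):=\frac{(u-l)(\rho x)}{\rho^{3/2}}\to\pm U(x)\qquad\textrm{as }\rho\to0,
$$
locally uniformly in $\R^2\setminus\Gamma$.

If, near the origin, $K$ is a $C^1$ arc ending there, then the jump of $u$ across $K$ at distance $r$ from the origin has size
$$
\Big(\frac{16}3\sqrt{\frac\alpha{12\pi}}+o(1)\Big)r^{3/2}.
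$$
\end{thm}
\textsl{Proof:} By the Cauchy-Schwarz inequality
\begin{equation}\label{fid}
\int_{B_\rho}(1+|h|)^q=o(\rho),
\end{equation}
so (\ref{growth}) gives $\int_{B_\rho}|D^2u|^2\le C\rho$. For small $\rho$ the half-disc $B_\rho\cap\{x_1>0\}$ avoids $K$. By the Sobolev-Poincar\'e inequality there is an affine $l_\rho$ with $|u-l_\rho|\le C\rho^{3/2}$ in this half-disc. Then
$$
|l_\rho(0)-l_{\rho/2}(0)|+\rho|\nabla l_\rho-\nabla l_{\rho/2}|\le C\rho^{3/2}.
$$
Summing over dyadic scales we find an affine $l$ with
\begin{equation}\label{norm}
|u-l|\le C|x|^{3/2}\qquad\textrm{for small }x\textrm{ with }x_1>0 .
\end{equation}

For all $\theta_0<\pi$ and $R>0$, the functions $u_\rho$ are bounded in $W^{2,2}(B_R\cap\{|\theta|<\theta_0\})$ as $\rho\to0$. So every sequence $\rho_j\to0$ has a subsequence along which $u^j=u_{\rho_j}$ converges in $\R^2\setminus\Gamma$ to some $u^0$. The convergence is weak in $W^{2,2}_{loc}$, strong in $W^{1,2}_{loc}$ and locally uniform. We have $\int_{B_R}|D^2u^0|^2\le CR$, so $u^0$ is bounded on bounded sets. Let $K^j=K/\rho_j$.

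\vspace{2mm}

{\bf Claim:} {\sl The pair $(u^0,\Gamma)$ minimizes $E$ among locally bounded competitors.}

\vspace{1mm}

{\sl Proof of the Claim:} We use the usual gluing argument for blow-ups (compare \cite{Bo}). Suppose that $v^j$ are competitors for $u^j$ in a fixed disc $O$, and that they are uniformly bounded where they differ from $u^j$. Scaling back and using (\ref{fid}) we get
\begin{equation}\label{almost}
E(u^j;O)\le E(v^j;O)+o(1).
\end{equation}
Taking $v^j=u^j+\psi$ with $\psi\in C_c^\infty(\R^2\setminus\Gamma)$ shows that $u^0$ is biharmonic, hence smooth, off $\Gamma$.

Let $(v,L)$ be a locally bounded competitor for $(u^0,\Gamma)$ in $B_R$, $R\ge1$. For $0<\delta<1/4$ let $D$ be the closed disc with center $-Re_1$ and radius $2\delta$, and put $Z=B_{R+\delta}\setminus(B_R\cup D)$. For large $j$ both $K^j$ and $\Gamma$ avoid $\overline Z$. Let $\chi\in C_c^\infty(B_{R+\delta})$ satisfy $0\le\chi\le1$ and $\chi=1$ in $B_R$. Define
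$$
v^j=0\ \textrm{ in }D,\qquad v^j=\chi v+(1-\chi)u^j\ \textrm{ outside }D .
$$
Its singular set consists of $\partial D$ and of the parts of $L\cap B_R$ and $K^j\setminus B_{R+\delta}$ outside $D$.

In $L^2(Z)$ we have $D^2v^j=\chi D^2u^0+(1-\chi)D^2u^j+o(1)$. By convexity
$$
\int_Z|D^2v^j|^2\le\int_Z|D^2u^0|^2+\int_Z|D^2u^j|^2+o(1).
$$
Insert this in (\ref{almost}) with $O=B_{R+1}$ and cancel the common terms. This leaves
$$
E(u^j;B_R)\le E(v;B_R)+4\pi\alpha\delta+\int_Z|D^2u^0|^2+o(1).
$$
For large $j$ the set $K^j$ meets every circle $\partial B_s$, $s<R$, so $\HH(K^j\cap B_R)\ge R$. With weak lower semicontinuity this gives $E(u^0,\Gamma;B_R)\le\liminf E(u^j;B_R)$. Letting $j\to\infty$ and then $\delta\to0$ proves the claim.

\vspace{2mm}

By Theorem \ref{cones}, $u^0$ is $\pm U$ plus an affine function, and the affine function is zero by (\ref{norm}). The number $u_\rho(e_2)$ depends continuously on $\rho$ and can accumulate only at $\pm U(e_2)\neq0$. So the sign is the same for all sequences.

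If $K$ is a $C^1$ arc, then $K/\rho$ divides $B_{1/2}(-e_1)$ into two uniformly Lipschitz domains. In each of them $u_\rho$ is bounded in $W^{2,2}$, hence equicontinuous up to the boundary. The two traces of $u_\rho$ at the point $(K/\rho)\cap\partial B_1$ therefore converge to those of $\pm U$ at $-e_1$. These are given by (\ref{traces}). \qed

\appendix

\section{Analysis of the Linear Problem in a Sector.}

We solve the problem in a sector by a Fourier transform in $\ln r$, following the method of Kondrat'ev \cite{Ko}.

\begin{prop}\label{liouville}
Let $\Sigma=\{r>0,\ |\theta|<\omega\}$ with $0<\omega\le\pi$. Let $u\in C^2(\Sigma)$ satisfy $\int_{\Sigma\cap B_R}|D^2u|^2\le CR$ for all $R>0$. Assume that
\begin{equation}\label{weak}
\int_\Sigma D^2u:D^2\psi=0
\end{equation}
for all $\psi$ that are smooth in $\{r>0,\ |\theta|\le\omega\}$ and vanish for small and for large $r$.

If $\omega<\pi$, then $u$ is affine. If $\omega=\pi$, then $u-u_{A,B}$ is affine for some $A$ and $B$.
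\end{prop}
\textsl{Proof:} The form in (\ref{weak}) is coercive on $W^{2,2}$ up to lower order terms. So $u$ is biharmonic and smooth up to the two open sides of $\Sigma$, with the usual local estimates \cite{Ag}. Subtracting an affine function in each dyadic annulus and rescaling, we get
$$
|D^2u|+r|D^3u|\le Cr^{-1/2}.
$$

Define $\Phi$, $\Psi$, $\Lambda$ and $N$ as in (\ref{DN}). Since $4\re\Phi=\Delta u$, we have $|\Phi'|\le Cr^{-3/2}$, and $\Phi$ has an imaginary limit at infinity. Adding an imaginary multiple of $z$ to $f_1$ does not change $u$, so we may take this limit to be zero. Then $|\Phi|+|\Psi|+|N|\le Cr^{-1/2}$.

By (\ref{div}) and (\ref{weak}), $\int\nabla\psi\cdot Ne_\theta\,dr=0$ on each side, for all $\psi$. So $e_\theta\cdot Ne_\theta=0$ and $e_r\cdot Ne_\theta$ is constant on each side. The constant is zero since $N$ decays. By (\ref{DN}) the condition $Ne_\theta=0$ reads
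$$
3\bar\Phi=\Phi+z\Phi'+e^{2i\theta}\Psi\qquad\textrm{for }\theta=\pm\omega .
$$
Let $t=\ln r$, $a=z^{1/2}\Phi$ and $b=z^{1/2}\Psi$. These are bounded holomorphic functions of $t+i\theta$, smooth in the closed strip $|\theta|\le\omega$, and
\begin{equation}\label{bc}
3e^{i\theta}\bar a=\Big(\frac12+\partial_t\Big)a+e^{2i\theta}b\qquad\textrm{for }\theta=\pm\omega .
\end{equation}

Let $\hat a$, $\hat b$ and $a^*$ be the Fourier transforms in $t$ of $a$, $b$ and $\bar a$ on the line $\theta=0$. They are distributions in a variable $\xi$. By the Cauchy-Riemann equations the transforms at height $\theta$ are $e^{-\theta\xi}\hat a$, $e^{-\theta\xi}\hat b$ and $e^{\theta\xi}a^*$. With $\lambda=\frac12+i\xi$, equation (\ref{bc}) becomes
$$
3e^{-2i\theta\lambda}a^*=\lambda e^{-2i\theta}\hat a+\hat b\qquad\textrm{for }\theta=\pm\omega .
$$
The difference of these two equations is
$$
3\sin(2\omega\lambda)\,a^*=\lambda\sin(2\omega)\,\hat a .
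$$
Conjugating and replacing $\xi$ by $-\xi$ gives the same equation with $\hat a$ and $a^*$ interchanged. Hence
$$
\left(9\sin^2(2\omega\lambda)-\lambda^2\sin^2(2\omega)\right)\hat a=0 .
$$
Now
$$
|\sin(2\omega\lambda)|^2=\sin^2\omega+\sinh^2(2\omega\xi)\ge\Big(\frac14+\xi^2\Big)\sin^2(2\omega).
$$
So the factor in front of $\hat a$ can vanish only where $\sin(2\omega\lambda)=0$, that is, for $\omega=\pi$ and $\xi=0$.

If $\omega<\pi$ we conclude that $a=0$, and then $b=0$ by (\ref{bc}). Thus $D^2u=0$. If $\omega=\pi$, then $a$ is a bounded polynomial, hence a constant $c/2$, and (\ref{bc}) gives $b=-(c+6\bar c)/4$. By (\ref{pot}), $D^2u=D^2u_{A,B}$ with $B+iA=c$. \qed

\end{document}
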